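\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A short construction of exponential Bernstein operators]{A short construction of Bernstein operators for exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the space of exponential polynomials with eigenvalues
$\lambda_0,\dots,\lambda_n$. Suppose that $E$ is closed under complex
conjugation, that $(b-a)|\operatorname{Im}\lambda_j|<\pi$ for all $j$, and
that $\lambda_0\neq\lambda_1$ are real. Aldaz, Kounchev and Render proved that
there is a unique Bernstein operator $C[a,b]\to E$ fixing $e^{\lambda_0x}$ and
$e^{\lambda_1x}$, and that it has positive weights and strictly increasing
nodes. We give a short, self-contained proof. Each interior node is the zero of
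an explicit integral, and cutting this integral in two yields the reproducing
property, the positivity of the weights and the order of the nodes. The
argument applies without change when $\lambda_0=\lambda_1$ is real and when
$\lambda_1=\overline{\lambda_0}$. We also obtain their convergence theorem,
with one hypothesis removed.

2020 Mathematics Subject Classification: \emph{Primary: 41A35, Secondary:
41A36, 41A50}

Key words and phrases: \emph{Bernstein basis, Bernstein operator, exponential
polynomial, variation of constants}
\end{abstract}

\maketitle

\section{Introduction}

Fix real numbers $a<b$ and write $D=d/dx$. To a vector
$\Lambda=(\lambda_0,\dots,\lambda_n)$ of complex numbers we attach the operator
$L=(D-\lambda_0)\cdots(D-\lambda_n)$ and the space
\begin{equation*}
E_\Lambda:=\{f\in C^\infty(\mathbb{R},\mathbb{C}):Lf=0\}
\end{equation*}
of \emph{exponential polynomials} with \emph{eigenvalues} $\lambda_j$. We call
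$\Lambda$ \emph{admissible} if $E_\Lambda$ is closed under complex conjugation
and
\begin{equation*}
(b-a)\,|\operatorname{Im}\lambda_j|<\pi\qquad\text{for }j=0,\dots,n.
\end{equation*}
In this case $E_\Lambda$ has a \emph{Bernstein basis} $p_{\Lambda,k}$,
$k=0,\dots,n$, whose $k$-th member vanishes to order $k$ at $a$ and to order
$n-k$ at $b$, and is positive in between. A \emph{Bernstein operator} with
nodes $t_k$ and weights $\alpha_k$ is an operator of the form
\begin{equation}
B_\Lambda f=\sum_{k=0}^n\alpha_kf(t_k)\,p_{\Lambda,k}.  \label{defB}
\end{equation}
The main theorem of J.~M. Aldaz, O. Kounchev and H. Render in \cite{AKR1}
(Theorem 19 there) concerns admissible vectors with $\lambda_0<\lambda_1$ real.
It asserts that exactly one operator (\ref{defB}) fixes $e^{\lambda_0x}$ and
$e^{\lambda_1x}$, that its weights are positive, and that
$a=t_0<t_1<\dots<t_n=b$. It also expresses the nodes and weights through limits
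of quotients of basis functions.

The difficult point is the location of the nodes. In \cite{AKR1} it is settled
by recursive relations between Bernstein bases, followed by a homotopy to
equidistant eigenvalues. Three other approaches were found later, all in the
wider setting of extended Chebyshev spaces. M.-L. Mazure \cite{Mazu09} uses
blossoms. In \cite{AKR3} the dimension is raised one unit at a time along a
chain of extended Chebyshev spaces, and the nodes of consecutive levels are
shown to interlace. In \cite{AKR2} a recursive relation for derivatives gives
the \emph{normalization property} (see \cite{CMP04}), which here means that a
real exponential has positive Bernstein coefficients. Applied in two different
spaces, and combined with a recursion for the coefficients, this property
places the nodes in $[a,b]$. Their order then follows from a criterion of Aldaz
and Render \cite[Theorem 3.3]{AlRe18}.

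In this paper the nodes are written down directly. For $0<k<n$ we let $t_k$ be
the zero of
\begin{equation*}
F_k(x)=\int_a^b\frac{e^{\lambda_1(x-y)}-e^{\lambda_0(x-y)}}{\lambda_1-\lambda_0}\,
p_{(\lambda_2,\dots,\lambda_n),k-1}(y)\,dy .
\end{equation*}
Clearly $F_k(a)<0<F_k(b)$, so $t_k$ lies in $(a,b)$ from the outset. Now cut
the integral at $y=x$. One piece vanishes to order $k+1$ at $a$ and the other
to order $n-k+1$ at $b$. It follows that the Bernstein coefficients of $F_k$ with
indices $k-1$, $k$, $k+1$ are negative, zero and positive, respectively. The zero
gives the reproducing property, and the two signs give both the positivity of
the weights and the order of the nodes. Thus the construction needs no
recursive relation between bases, no normalization property, no chain of
intermediate spaces and no blossoms. The limit formulas of \cite{AKR1} come
from the same cut, with the kernel $e^{\lambda(x-y)}$.

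The closest earlier argument is that of \cite{AlRe18}, where a multiple of
$F_k$ already appears. There it is defined through the unknown Bernstein
coefficients of the two fixed functions, and studied with the recursive
relation. Our contribution is its integral representation and the proof that
results from it. Integrating Bernstein functions or B-splines once, to pass to
the next dimension, is a standard device, see e.g. \cite{BiPr97}. For ordinary
polynomials our formula for $t_k$ reduces to a familiar identity, recalled in
Section 6.

Section 2 supplies the Bernstein bases, and Section 3 contains the integral
formula. The main theorem is proved in Section 4; up to that point we use only
calculus and elementary facts about linear differential equations. Section 5
deals with the second main result of \cite{AKR1}, on convergence.

\section{Zeros and Bernstein bases}

The space $E_\Lambda$ does not depend on the order of the eigenvalues. It is
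closed under conjugation exactly when the non-real eigenvalues can be grouped
in conjugate pairs, and then its real-valued elements form a real vector space
of dimension $n+1$. In particular, deleting a real eigenvalue or a conjugate
pair preserves admissibility. Zeros are counted with multiplicity, and
``order'' always means exact order.

The two lemmas of this section are known, and we include the proofs to keep the
paper self-contained. The first is \cite[Theorem 9]{AKR1}; as there, it is
obtained by factorization and Rolle's theorem, a method due to P\'olya
\cite{Poly22}.

\begin{lemma}
\label{LemZeros}If $\Lambda$ is admissible, a non-zero $f\in E_\Lambda$ has at
most $n$ zeros in $[a,b]$.
\end{lemma}

\begin{proof}
For a pair of eigenvalues $\mu\pm i\nu$, the function
$\tau(x)=\nu\tan\bigl(\nu(x-\frac{a+b}2)\bigr)$ is smooth on $[a,b]$ and
satisfies $\tau'-\tau^2=\nu^2$. Hence
\begin{equation*}
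(D-\mu)^2+\nu^2=(D-\mu-\tau)(D-\mu+\tau),
\end{equation*}
and so $L=(D-w_n)\cdots(D-w_0)$ with smooth real functions $w_j$ on $[a,b]$.
We show by induction on $n$ that if such a product annihilates a smooth
function $f$ with at least $n+1$ zeros, then $f=0$. Taking real and imaginary
parts, we may assume that $f$ is real. Let $W'=w_0$. By Rolle's theorem
$(D-w_0)f=e^W(e^{-W}f)'$ has at least $n$ zeros, so it vanishes identically, by
induction (or by assumption, if $n=0$). Thus $f$ is a multiple of $e^W$ having
a zero, and $f=0$.
\end{proof}

\begin{lemma}
\label{LemBasis}Let $\Lambda$ be admissible. For $k=0,\dots,n$ there is a
unique $p_k=p_{\Lambda,k}\in E_\Lambda$ with a zero of order $k$ at $a$, a zero
of order $n-k$ at $b$, and $p_k^{(k)}(a)=1$. These functions are real, positive
on $(a,b)$, and form a basis of $E_\Lambda$. Writing
$f=\sum_{j=0}^nc_j(f)p_j$ for $f\in E_\Lambda$, we have:

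a) If $f$ has a zero of order $k$ at $a$, then $c_j(f)=0$ for $j<k$, and
$c_k(f)=f^{(k)}(a)$.

b) If $f$ has a zero of order $n-k$ at $b$, then $c_j(f)=0$ for $j>k$, and
$c_k(f)=\lim_{x\to b}f(x)/p_k(x)\neq0$.
\end{lemma}

\begin{proof}
Asking for at least $k$ zeros at $a$ and $n-k$ zeros at $b$ imposes $n$ linear
conditions, so there is a non-zero real solution. By Lemma \ref{LemZeros} it
has no further zeros in $[a,b]$. Hence it can be normalized as stated, and it
is then positive on $(a,b)$. The difference of two normalized solutions has
$n+1$ zeros, which gives uniqueness. Since the $p_j$ have distinct orders at
each endpoint, a non-trivial sum $\sum c_jp_j$ is asymptotic to its first
non-zero term at $a$, and to its last one at $b$. This proves linear
independence, a) and b).
\end{proof}

From now on $p_k$ and $c_k$ refer to the full vector $\Lambda$. Note that
$c_0(f)=f(a)$, and that each $c_k$ is real on real functions.

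\section{An integral formula for Bernstein coefficients}

The next proposition is the key to the paper. We shall use it for $s=2$ and
for $s=1$.

\begin{proposition}
\label{PropCut}Let $1\le s\le n$ and $0\le k\le n-s$, and suppose that
$\Lambda$ and $(\lambda_s,\dots,\lambda_n)$ are admissible. Let
$\Phi\in E_{(\lambda_0,\dots,\lambda_{s-1})}$ have a zero of order $s-1$ at
$0$, with $\Phi^{(s-1)}(0)=1$. Put $r=p_{(\lambda_s,\dots,\lambda_n),k}$ and
\begin{equation*}
F(x)=\int_a^b\Phi(x-y)\,r(y)\,dy .
\end{equation*}
Then $F\in E_{(\lambda_0,\dots,\lambda_{s-1})}$, and
\begin{equation*}
c_k(F)=-\lim_{x\to b}\frac{r(x)}{p_k^{(s)}(x)},\qquad
c_j(F)=0\ \text{ for }k<j<k+s,\qquad c_{k+s}(F)=1.
\end{equation*}
The number $c_k(F)$ is non-zero and has the sign of $(-1)^{s+1}$.
\end{proposition}

\begin{proof}
Set $K=(D-\lambda_0)\cdots(D-\lambda_{s-1})$, so that $KF=0$. Write $F=H+G$,
where
\begin{equation*}
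H(x)=\int_a^x\Phi(x-y)\,r(y)\,dy,\qquad G(x)=\int_x^b\Phi(x-y)\,r(y)\,dy.
\end{equation*}
By the variation of constants formula, $KH=r$ and $KG=-r$; moreover $H$ has at
least $s$ zeros at $a$, and $G$ has at least $s$ zeros at $b$. In particular
$H,G\in E_\Lambda$.

At a zero of $u$ of order $N\ge s$ we have $Ku\sim u^{(s)}$, so $Ku$ has order
$N-s$ there. Now $r$ has order $k$ at $a$ and order $n-s-k$ at $b$. Hence $H$
has order $k+s$ at $a$, with $H^{(k+s)}(a)=r^{(k)}(a)=1$, while $G$ has order
$n-k$ at $b$, with $G^{(s)}\sim-r$. By Lemma \ref{LemBasis},
\begin{equation*}
H=p_{k+s}+\sum_{j>k+s}c_j(H)p_j,\qquad G=\sum_{j\le k}c_j(G)p_j,
\end{equation*}
and $c_k(G)=\lim_{x\to b}G/p_k=\lim_{x\to b}G^{(s)}/p_k^{(s)}\neq0$. Adding the
two expansions gives the stated coefficients. The sign follows because $r$ and
$(-1)^sp_k^{(s)}$ are positive just to the left of $b$.
\end{proof}

The case $s=1$ recovers the expansion in \cite[Theorem 13]{AKR1}. It plays no
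part in the construction of the operator, and serves only to identify the limit
formulas and to study convergence.

\begin{corollary}
\label{CorExp}Let $\Lambda$ be admissible, let $\lambda$ be a real entry of
$\Lambda$, and let $\Lambda\setminus\lambda$ be the vector with this entry
deleted. Then the numbers $\beta_k(\lambda):=c_k(e^{\lambda(x-a)})$ are
positive, $\beta_0(\lambda)=1$, and
\begin{equation}
\frac{\beta_{k+1}(\lambda)}{\beta_k(\lambda)}
=-\lim_{x\to b}\frac{p_k'(x)}{p_{\Lambda\setminus\lambda,k}(x)}
\qquad\text{for }k=0,\dots,n-1.  \label{eqRatio}
\end{equation}
\end{corollary}

\begin{proof}
List $\lambda$ first and take $s=1$, $\Phi(u)=e^{\lambda u}$. Then $F$ is a
positive multiple of $e^{\lambda(x-a)}$, and the left side of (\ref{eqRatio})
equals $c_{k+1}(F)/c_k(F)$.
\end{proof}

\section{Construction of the operator}

We come to the main theorem. Since (\ref{eqNodes}) below and $t_0=a$ determine
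the nodes, its case $\lambda_0<\lambda_1$ contains the whole of
\cite[Theorem 19]{AKR1}.

\begin{theorem}
\label{ThmMain}Let $n\ge1$, let $\Lambda$ be admissible, and suppose that
$\lambda_0$ and $\lambda_1$ are either both real or complex conjugates. Then
there are points
\begin{equation*}
a=t_0<t_1<\dots<t_n=b
\end{equation*}
and positive numbers $\alpha_0=1,\alpha_1,\dots,\alpha_n$ such that the
operator (\ref{defB}) fixes every function in $E_{(\lambda_0,\lambda_1)}$. No
other weights and nodes in $[a,b]$ have this reproducing property; if
$\lambda_0,\lambda_1$ are real, this remains true with nodes anywhere in
$\mathbb{R}$.

If $\lambda_0\neq\lambda_1$ are real, then for $k=1,\dots,n$,
\begin{align}
e^{(\lambda_0-\lambda_1)(t_k-t_{k-1})}&=\lim_{x\to b}
\frac{p_{(\lambda_0,\lambda_2,\dots,\lambda_n),k-1}(x)}
{p_{(\lambda_1,\dots,\lambda_n),k-1}(x)},  \label{eqNodes}\\
\alpha_k&=e^{-\lambda_0(t_k-a)}(-1)^k\prod_{l=0}^{k-1}\lim_{x\to b}
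\frac{p_{\Lambda,l}'(x)}{p_{(\lambda_1,\dots,\lambda_n),l}(x)}.
\label{eqWeights}
\end{align}
\end{theorem}

\begin{proof}
1. \emph{The nodes.} Let $V$ be the two-dimensional space of real functions in
$E_{(\lambda_0,\lambda_1)}$, and let $\Phi\in V$ satisfy $\Phi(0)=0$,
$\Phi'(0)=1$. According to the case, $\Phi(u)$ equals
\begin{equation*}
\frac{e^{\lambda_1u}-e^{\lambda_0u}}{\lambda_1-\lambda_0},\qquad
ue^{\lambda_0u},\qquad\text{or}\qquad
e^{\mu u}\,\frac{\sin\nu u}{\nu}\quad(\lambda_0=\mu+i\nu).
\end{equation*}
So $\Phi(u)$ has the sign of $u$ for $|u|\le b-a$, and for all real $u$ in the
first two cases. The functions in $V$ that vanish at a point $t$ are the
multiples of $\Phi(x-t)$. Define elements of $V$ by $F_0(x)=\Phi(x-a)$,
$F_n(x)=\Phi(x-b)$ and
\begin{equation*}
F_k(x)=\int_a^b\Phi(x-y)\,p_{(\lambda_2,\dots,\lambda_n),k-1}(y)\,dy
\qquad\text{for }0<k<n.
\end{equation*}
For $0<k<n$ we have $F_k(a)<0<F_k(b)$, so $F_k$ has a zero $t_k\in(a,b)$. Put
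$t_0=a$ and $t_n=b$. Then every $F_k$ is a positive multiple of $\Phi(x-t_k)$,
and hence has the sign of $x-t_k$ on $[a,b]$.

2. \emph{Reproduction, positivity and order.} Whenever the indices lie between
$0$ and $n$,
\begin{equation*}
c_{k-1}(F_k)<0,\qquad c_k(F_k)=0,\qquad c_{k+1}(F_k)=1.
\end{equation*}
For $0<k<n$ this is Proposition \ref{PropCut}, with $s=2$ and $k-1$ in place of
$k$. For $k=0$ and $k=n$ it is Lemma \ref{LemBasis}, a) and b).

Since $F_k$ spans the kernel of the functional $f\mapsto f(t_k)$ on $V$, the
equality $c_k(F_k)=0$ gives a real number $\alpha_k$ with
\begin{equation}
c_k(f)=\alpha_kf(t_k)\qquad\text{for all }f\in V.  \label{eqEval}
\end{equation}
This says precisely that $B_\Lambda$ fixes $V$, and hence
$E_{(\lambda_0,\lambda_1)}$. Applying (\ref{eqEval}) to the two neighbouring
coefficients we get
\begin{equation*}
\alpha_kF_{k+1}(t_k)<0<\alpha_{k+1}F_k(t_{k+1})\qquad\text{for }0\le k<n.
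\end{equation*}
Thus the three numbers $\alpha_k$, $t_{k+1}-t_k$ and $\alpha_{k+1}$ have the
same sign. As $c_0(f)=f(a)$, we have $\alpha_0=1$, so all of them are positive.

3. \emph{Uniqueness.} If nodes $\tilde t_k$ and weights $\tilde\alpha_k$ also
reproduce $V$, then $\tilde\alpha_kf(\tilde t_k)=c_k(f)=\alpha_kf(t_k)$ on $V$,
and so $\tilde\alpha_k\neq0$. Taking $f=F_k$ gives $\Phi(\tilde t_k-t_k)=0$.
Hence $\tilde t_k=t_k$, and then $\tilde\alpha_k=\alpha_k$.

4. \emph{The formulas.} Let $\lambda_0\neq\lambda_1$ be real. By
(\ref{eqEval}),
\begin{equation}
\beta_k(\lambda_j)=\alpha_ke^{\lambda_j(t_k-a)}\qquad\text{for }j=0,1.
\label{eqBeta}
\end{equation}
Multiplying the first $k$ identities (\ref{eqRatio}) for $\lambda=\lambda_0$
gives (\ref{eqWeights}). Dividing (\ref{eqRatio}) for $\lambda_0$ by
(\ref{eqRatio}) for $\lambda_1$, both with index $k-1$, gives (\ref{eqNodes}).
\end{proof}

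For $\lambda_0=\lambda_1$, Theorem 20 of \cite{AKR1} gives only
$t_k\le t_{k+1}$. The strict inequality in that case, and the existence of the
operator for conjugate $\lambda_0,\lambda_1$, are known from the later work
\cite{AKR2}, \cite{AKR3}, \cite{AlRe18}, \cite{Mazu09}.

\section{Convergence}

Theorem 23 of \cite{AKR1} is the following statement, under the additional
hypothesis that $t_{k+1}-t_k\to0$ uniformly in $k$. The proof in \cite{AKR1}
also compares coefficients and ends with Korovkin's theorem; summing logarithms
lets us dispense with its lemma on products. For other convergence criteria see
\cite{AiMa16} and \cite{Mazu09}.

\begin{theorem}
\label{ThmCon}Fix distinct real numbers $\lambda_0,\lambda_1,\lambda_2$. For
each $n\ge2$ let $\Lambda_n=(\lambda_0,\dots,\lambda_n)$ be admissible, where
$\lambda_3,\dots,\lambda_n$ may depend on $n$. Let $B_{\Lambda_n}$ be the
operator of Theorem \ref{ThmMain}, with nodes $t_k$, and put
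\begin{equation*}
b(n,k):=\lim_{x\to b}\frac{p_{\Lambda_n\setminus\lambda_2,k}(x)}
{p_{\Lambda_n\setminus\lambda_0,k}(x)},\qquad
\varepsilon_n:=\max_{0\le k<n}
\left|\frac{\log b(n,k)}{t_k-t_{k+1}}-(\lambda_2-\lambda_0)\right|.
\end{equation*}
If $\varepsilon_n\to0$, then $B_{\Lambda_n}f\to f$ uniformly on $[a,b]$ for
every $f\in C([a,b],\mathbb{C})$.
\end{theorem}

\begin{proof}
Fix $n$ and set $\rho_k=\log\bigl(\beta_k(\lambda_2)/\beta_k(\lambda_0)\bigr)$.
By Corollary \ref{CorExp}, $\rho_0=0$ and $\rho_{k+1}-\rho_k=-\log b(n,k)$.
Since the nodes increase, summation gives
\begin{equation*}
|\rho_k-(\lambda_2-\lambda_0)(t_k-a)|\le\varepsilon_n(b-a).
\end{equation*}
Let $g(x)=e^{\lambda_2(x-a)}$. Its $k$-th coefficient is
$\beta_k(\lambda_0)e^{\rho_k}$, while by (\ref{eqBeta}) that of
$B_{\Lambda_n}g$ is $\beta_k(\lambda_0)e^{(\lambda_2-\lambda_0)(t_k-a)}$. As
$\beta_k(\lambda_0)p_k\ge0$ on $[a,b]$,
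\begin{equation*}
e^{-\varepsilon_n(b-a)}g\le B_{\Lambda_n}g\le e^{\varepsilon_n(b-a)}g
\qquad\text{on }[a,b].
\end{equation*}
Hence $B_{\Lambda_n}e^{\lambda_jx}\to e^{\lambda_jx}$ uniformly for $j=0,1,2$.

Korovkin's theorem \cite[Theorem 8]{Koro60} says the following. Suppose that
positive linear operators on $C([a,b],\mathbb{R})$ converge uniformly to the
identity on three functions, no non-trivial linear combination of which has
more than two zeros in $[a,b]$. Then they do so on every continuous function.
By Lemma \ref{LemZeros} this applies to our three exponentials. For complex $f$
we take real and imaginary parts.
\end{proof}

\section{Final remarks}

For real $\lambda_0\neq\lambda_1$ and $0<k<n$, the equation $F_k(t_k)=0$ can be
solved explicitly. With $r=p_{(\lambda_2,\dots,\lambda_n),k-1}$,
\begin{equation*}
t_k=\frac1{\lambda_1-\lambda_0}\,
\log\frac{\int_a^be^{-\lambda_0y}r(y)\,dy}{\int_a^be^{-\lambda_1y}r(y)\,dy}.
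\end{equation*}
For $\lambda_0=\lambda_1$, the node $t_k$ is the centroid of the density
$e^{-\lambda_0y}r(y)$ on $[a,b]$. When all eigenvalues vanish and
$[a,b]=[0,1]$, this says that $y^{k-1}(1-y)^{n-k-1}$ has centroid $k/n$. The
latter identity is the reason why the genuine Bernstein--Durrmeyer operator
(see \cite{GoSh91}) reproduces linear functions.

The proof also shows where the restriction on $b-a$ enters. In
\cite[Section 4]{AKR1} it is found that $t_2<t_1$ for $\Lambda=(-1,1,i,-i)$ on
$[0,3.5]$, although $E_\Lambda$ has a positive Bernstein basis there. In that
example the density $p_{(i,-i),1}(y)=\sin y$ changes sign on the interval, and
the positivity of these densities is what Steps 1 and 2 rely on.

\end{document}
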